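\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\bm}{\boldsymbol}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\tilde{\mathcal H}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\numberwithin{equation}{section}

\title{Quasi Exactly Solvable Difference Equations with Many Phases:\\
Complete Spectrum and Oscillation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Sasaki's quasi exactly solvable difference equation, which combines the continuous Hahn
potential with a Meixner-Pollaczek phase, is extended to any number of degrees of freedom and
phases. All pair couplings which preserve the polynomials of degree at most $\cM$ are
determined. For positive couplings and distinct phases the Hamiltonian is essentially
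self-adjoint, its eigenstates are labelled by all multi-indices $\bm n$, the energy increases in
each index, and the polynomial states are exactly those with $|\bm n|\le\cM$. For the original
equation we show that the $\cM+1$ algebraic levels are the lowest ones, give a unitarily
equivalent Schr\"odinger operator with an elliptic potential, and prove an oscillation theorem:
the $n$-th eigenfunction, polynomial or not, has exactly $\max(n,\cM)$ real zeros.
\end{abstract}

\section{Introduction}

A quantum system is quasi exactly solvable (QES) when a finite part of its spectrum can be found
by algebra, usually because the Hamiltonian preserves a space of polynomials \cite{ush,turb}. For
an ordinary Schr\"odinger operator in one dimension, Sturm's oscillation theorem tells which part
of the spectrum this is. In `discrete' quantum mechanics the Schr\"odinger equation is a
difference equation with imaginary shifts, and Sturm's argument is not available.

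In \cite{newqes} Sasaki showed that the Hamiltonian
\begin{gather}
\cH=\sqrt{V}\,e^{-i\partial_x}\sqrt{V^*}+\sqrt{V^*}\,e^{i\partial_x}\sqrt{V}
 -V-V^*-2\cM\sin\beta\;x,\label{Hone}\\
V(x)=e^{-i\beta}(b_1+ix)(b_2+ix),\qquad \mathrm{Re}\,b_1,\ \mathrm{Re}\,b_2>0,\qquad
\cM\in\mathbb Z_{\ge0},\nonumber
\end{gather}
has $\cM+1$ eigenfunctions which are polynomials times a common factor. He remarked that no
counterpart in ordinary quantum mechanics seemed to be known, and that the usual oscillation
theorem fails. Bethe ansatz equations for the zeros of the polynomials were later given by
Sasaki, Yang and Zhang \cite{syz}, and the example was included in the general one variable
scheme of Odake and Sasaki \cite{unified}. Closely related operators occur in the Lie algebraic
approach to QES difference equations \cite{wz,turb} and as Heun operators of Hahn type \cite{vz}.
These results are algebraic. To our knowledge they neither locate the $\cM+1$ levels in the
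$L^2$ spectrum nor describe the other eigenfunctions. The multi-particle QES difference equations
of \cite{os10} are of Ruijsenaars-Schneider-van Diejen type, with a different interaction from
the one considered here.

We have three aims. The first is to extend (\ref{Hone}) to $N-1$ degrees of freedom with $N$
phases, and to find the necessary and sufficient condition (\ref{cond}) for the invariance of the
polynomial subspace. The number of algebraic states grows from $\cM+1$ to
$\binom{\cM+N-1}{N-1}$. The second is to prove self-adjointness, to classify {\em all\/}
eigenstates of these systems and to locate the algebraic ones among them. The third is to settle
the two points raised in \cite{newqes}. We give the ordinary quantum mechanical counterpart
(\ref{pot}) of (\ref{Hone}), and we count the real zeros of every eigenfunction. The usual
oscillation theorem turns out to fail for the lowest $\cM$ states and for no others.

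Without phases our Hamiltonian is an imaginary shift version of the multivariable Hahn operators
\cite{km,mhahn}, whose rational Gaudin structure is studied by Iliev \cite{iliev}. With distinct
phases, condition (\ref{cond}) leads to a realisation of the trigonometric Gaudin model
\cite{gaudin}. The use of Gaudin models for QES {\em differential\/} equations goes back to
Ushveridze \cite{ush}, and the separating coordinates below are those of Sklyanin \cite{skl} and
of Kalnins, Kuznetsov and Miller \cite{kkm}. The Gaudin algebra and its Bethe equations are
therefore known tools. In our realisation, however, the conserved total spin is a non-compact
generator. The Bethe vectors span only a finite dimensional part of an infinite dimensional
sector, and the main work is to control the rest.

Section two sets up the Hamiltonians and maps them to differential operators on a simplex.
Section three treats quasi exact solvability and the complete spectrum for general $N$. Section
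four returns to (\ref{Hone}), and section five contains comments on the scope of the results.

\section{Hamiltonian Formulation for Dynamics with Many Phases}

\subsection{General Setting}

Fix $N\ge2$ and real parameters
\[
\kappa,\qquad a_j>0,\qquad |\beta_j|<\frac\pi2\quad(j=1,\ldots,N),\qquad
a\eqdef\sum_ja_j,\qquad \beta_{jk}\eqdef\beta_j-\beta_k .
\]
The configuration space is the hyperplane $\Sigma\eqdef\{x\in\mathbb R^N:\sum_jx_j=\kappa\}$ with
the measure $dx_1\cdots dx_{N-1}$. Imaginary parts of the $a_j$ could be absorbed in the $x_j$
and $\kappa$. With the shifts $T_j\eqdef e^{-i\partial/\partial x_j}$, real couplings
$J_{jk}=J_{kj}$ and a real compensation term $\alpha(x)$, the Hamiltonian is
\begin{gather}
\cH\eqdef\sum_{j\ne k}J_{jk}\Bigl(\sqrt{V_{jk}}\;T_jT_k^{-1}\sqrt{V_{kj}}-V_{jk}\Bigr)+\alpha(x),
\label{H}\\
V_{jk}(x)\eqdef e^{-i\beta_{jk}}(a_j+ix_j)(a_k-ix_k)=V_{kj}(x)^*.
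\end{gather}
The pseudo groundstate wavefunction and the similarity transformed Hamiltonian are
\begin{gather}
\phi_0(x)\eqdef\prod_je^{\beta_jx_j}|\Gamma(a_j+ix_j)|,\qquad
\tH\eqdef\phi_0^{-1}\circ\cH\circ\phi_0=\sum_{j<k}J_{jk}\tilde h_{jk}+\alpha(x),\label{tH}\\
\tilde h_{jk}\eqdef V_{jk}\bigl(T_jT_k^{-1}-1\bigr)+V_{kj}\bigl(T_kT_j^{-1}-1\bigr).
\end{gather}
Let $\cV_\cM$ be the space of polynomials on $\Sigma$ of degree at most $\cM$, so that
$\dim\cV_\cM=\binom{\cM+N-1}{N-1}$. We define $\cH$ on the domain
\[
\mathcal D\eqdef\{\phi_0P:\ P\text{ a polynomial}\}
\]
by $\cH\phi_0P=\phi_0\tH P$, which fixes the square roots in (\ref{H}). This domain is dense in
$L^2(\Sigma)$ because $\phi_0$ is positive and decays exponentially.

\paragraph{Sturm-Liouville Problems of Jacobi Type}
We shall use the following standard facts, see for example \cite{zettl}. On a bounded interval
consider
\begin{equation}
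(\varrho\,y')'+\varrho\,(Q+\tau Q_1)\,y=0.\label{SL}
\end{equation}
Here $\varrho$ is positive and analytic inside, and near each end it is a positive power of the
distance times a non-vanishing analytic function. The real functions $Q,Q_1$ are analytic on the
closed interval except for at most simple poles at the ends, and $\inf Q_1>0$.

At each end there is an analytic Frobenius solution which does not vanish there. Every solution
which is $C^1$ up to that end is a multiple of it, since the Wronskian of two independent
solutions is proportional to $1/\varrho$. Analyticity at both ends defines a self-adjoint problem
in $L^2(\varrho Q_1)$ with simple discrete spectrum $\tau_0<\tau_1<\cdots$, and the eigenfunction
for $\tau_n$ has exactly $n$ zeros. The $\tau_n$ obey the min-max principle. They decrease when
$Q$ increases, and they are continuous in parameters which enter $Q$ linearly.

\subsection{Mellin Transformation}

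The Fourier transformation relates Jacobi polynomials to continuous Hahn polynomials
\cite{koelink}. We need a version with many variables and phases. Let
$\Delta\eqdef\{t\in[0,\infty)^N:\sum_jt_j=1\}$, with $dt=dt_1\cdots dt_{N-1}$, and put
\[
\mu(t)\eqdef\prod_jt_j^{2a_j-1},\qquad
\langle f,g\rangle\eqdef\int_\Delta\bar fg\,\mu\,dt,\qquad
d\eqdef-a-i\kappa,\qquad Z\eqdef\sum_je^{i\beta_j}t_j .
\]
Note that $\mathrm{Re}\,Z>0$. Functions on $\Delta$ are always extended to
$[0,\infty)^N\setminus\{0\}$ as homogeneous functions of degree $d$. We write
$\partial_j=\partial/\partial t_j$, $\theta_j\eqdef t_j\partial_j$ and
$L_j\eqdef t_j\partial_j^2+2a_j\partial_j$. Define
\begin{equation}
(\mathcal Ug)(x)\eqdef(2\pi)^{-\frac{N-1}2}\prod_j\frac{|\Gamma(a_j+ix_j)|}{\Gamma(a_j+ix_j)}
\int_\Delta g(t)\prod_jt_j^{a_j+ix_j-1}\,dt,\qquad x\in\Sigma.\label{U}
\end{equation}
In the variables $\log(t_j/t_N)$, $j<N$, the Lebesgue measure is $dt/\prod_jt_j$, and the
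integral is the Fourier transform of $g\,t_N^{i\kappa}\prod_jt_j^{a_j}$. Hence
$\mathcal U:L^2(\Delta,\mu)\to L^2(\Sigma)$ is unitary.

Let $F$ be a polynomial in $t$ times $e^{-Z}$, and let $g(t)=\int_0^\infty F(st)s^{-d-1}ds$. The
integral in (\ref{U}) then equals $\int_{\mathbb R_+^N}F\prod_jt_j^{a_j+ix_j-1}d^Nt$. For
$F=t^{\bm m}e^{-Z}$ Euler's integral gives
\begin{equation}
\mathcal U\bigl(t^{\bm m}Z^{d-|\bm m|}\bigr)=\text{const}\cdot
\frac{\phi_0(x)}{(a+i\kappa)_{|\bm m|}}\prod_je^{-im_j\beta_j}(a_j+ix_j)_{m_j},\label{mono}
\end{equation}
with $|\bm m|=\sum_jm_j$, Pochhammer's symbol $(\cdot)_m$ and a constant independent of $\bm m$.
Comparing dimensions, we obtain
\begin{equation}
\mathcal U^{-1}(\phi_0\cV_\cM)=Z^{d-\cM}\cdot
\{\text{homogeneous polynomials in $t$ of degree }\cM\}.\label{sector}
\end{equation}
Integrate by parts for $\mathrm{Im}\,x_j\ll0$ and continue analytically. The operators $t_j$,
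$-L_j$, $-\theta_j$ on $F$ are then seen to act on the polynomial part of its Mellin transform as
\[
e^{-i\beta_j}(a_j+ix_j)T_j,\qquad e^{i\beta_j}(a_j-ix_j)T_j^{-1},\qquad a_j+ix_j,
\]
respectively. The scale invariant operators $\theta_j$ and $t_jL_k$ commute with $F\mapsto g$.
Therefore, on $\mathcal U^{-1}\mathcal D$, the operators $x_j$ and $\tilde h_{jk}$ become
\begin{equation}
x_j=i(\theta_j+a_j),\qquad h_{jk}=\ell_{jk}+\ell_{kj},\qquad
\ell_{jk}\eqdef-t_jL_k+e^{-i\beta_{jk}}\theta_j(\theta_k+2a_k).\label{dict}
\end{equation}
We keep the symbol $\cH$ for the resulting differential operator.

\paragraph{Hermiticity}
Put $D_{jk}\eqdef e^{-i\beta_j}\partial_j-e^{-i\beta_k}\partial_k$, and let $\bar D_{jk}$ have the
conjugate coefficients. Expanding the product gives
$h_{jk}=-\mu^{-1}\bar D_{jk}\circ\mu\,t_jt_kD_{jk}$. If a vector field $\xi$ is homogeneous of
degree $1-N$ and has no flux through the coordinate faces, then
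$\int_\Delta\mathrm{div}\,\xi\,dt=0$, by the divergence theorem on $1<\sum_jt_j<2$. Apply this to
the vector fields $\mu\,t_jt_k\bar f\,(D_{jk}g)\,\bar D_{jk}$ and $\mu\bar fg\,\theta_j$. For
$f,g\in C^\infty(\Delta)$ we get
\begin{equation}
\langle f,h_{jk}g\rangle=\int_\Delta t_jt_k\,\overline{D_{jk}f}\;D_{jk}g\;\mu\,dt,\qquad
\langle f,x_jg\rangle=\langle x_jf,g\rangle.\label{form}
\end{equation}

The space $\mathcal U^{-1}\mathcal D=Z^d\,\mathbb C[t_1/Z,\ldots,t_N/Z]$ is dense in
$C^2(\Delta)$. Indeed, on $\Delta$ the function $1/Z=\sum_jt_j/Z$ has positive real part. So for
small $\varepsilon>0$ the series $Z=\varepsilon\sum_{m\ge0}(1-\varepsilon/Z)^m$ converges with all
derivatives, and each $t_j$ is a limit of polynomials in the $t_k/Z$. The same argument gives
density in every $C^r(\Delta)$. Consequently {\em any linear combination of the $h_{jk}$ and
$x_j$ has the same closure on $\mathcal U^{-1}\mathcal D$, on $C^\infty(\Delta)$ and on the
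polynomials on $\Delta$.}

\section{New QES Difference Equations of Many Degrees of Freedom}

\subsection{Invariant Polynomial Subspace}

{\em Let $\cM\ge1$. Then $\tH\cV_\cM\subseteq\cV_\cM$ if and only if there are real numbers
$c_1,\ldots,c_N$ such that
\begin{equation}
J_{jk}\sin\beta_{jk}=c_j-c_k\quad(j\ne k),\qquad
\alpha(x)=-2\cM\sum_jc_jx_j+\text{const}.\label{cond}
\end{equation}}

To prove this, regard the leading part of a polynomial on $\Sigma$ as a homogeneous polynomial on
$\Sigma_0=\{\sum_jx_j=0\}$. The operator $\tilde h_{jk}$ raises the degree by at most one, and its
raising part is $-2\sin\beta_{jk}\,x_jx_k(\partial_{x_j}-\partial_{x_k})$. The raising part of
$\tH-\alpha$ is therefore the derivation $X$ with
\[
Xx_j=-2x_j\sum_{k\ne j}J_{jk}\sin\beta_{jk}\,x_k .
\]
Suppose that $\cV_\cM$ is invariant. Then $\alpha=\tH1$ is a polynomial, and the action on a
polynomial of degree $\cM$ shows that $\deg\alpha\le1$. Write $\alpha$ as in (\ref{cond}). The
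part of degree $\cM+1$ in $\tH x_j^\cM$ must vanish, that is,
\[
c_jx_j+\sum_{k\neq j}(J_{jk}\sin\beta_{jk}+c_k)x_k=0\quad\text{on }\Sigma_0 .
\]
All coefficients of this linear form are then equal, which is (\ref{cond}). Conversely,
(\ref{cond}) gives $Xx_j=2x_j\sum_kc_kx_k$ on $\Sigma_0$. Hence, for $P$ of degree $n$,
\begin{equation}
\tH P=2(n-\cM)\Bigl(\sum_kc_kx_k\Bigr)P+\text{terms of degree at most }n,\label{lead}
\end{equation}
and $\cV_\cM$ is invariant.

For $N=2$ and $\beta_1\ne\beta_2$ the condition does not restrict the coupling, and we recover
(\ref{Hone}). A simple solution for any $N$ is $c_j=\tan\beta_j$,
$J_{jk}=1/(\cos\beta_j\cos\beta_k)$.

\subsection{Algebraic Eigenfunctions}\label{bethe}

From now on $\cM\in\mathbb Z_{\ge0}$, the phases are distinct, $\beta_1<\cdots<\beta_N$, and
(\ref{cond}) holds with the constant equal to zero. Then
\begin{equation}
\cH=\sum_jc_j\cH_j,\qquad
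\cH_j\eqdef\sum_{k\ne j}\frac{h_{jk}}{\sin\beta_{jk}}-2\cM x_j,\qquad
\sum_j\cH_j=-2\cM\kappa.\label{Hj}
\end{equation}
Up to additive constants the $\cH_j$ are the trigonometric Gaudin Hamiltonians in an external
field, for the $sl(2)$ generators $t_j$, $L_j$, $\theta_j+a_j$. We use the notation
\begin{gather*}
s_j(u)\eqdef\sin(u-\beta_j),\qquad \zeta_j(u)\eqdef\cot(u-\beta_j),\qquad
W\eqdef\sum_ja_j\zeta_j,\qquad \rho\eqdef e^{-2\kappa u}\prod_j|s_j|^{2a_j},\\
I_m\eqdef(\beta_m,\beta_{m+1})\quad(m<N),\qquad I_N\eqdef(\beta_N,\beta_1+\pi).
\end{gather*}

\paragraph{Separation of Variables}
Following \cite{skl,kkm}, introduce coordinates $r>0$ and $u_m\in I_m$, $m<N$, on
$(0,\infty)^N$ by
\begin{equation}
B(u)\eqdef\sum_j\frac{t_j}{s_j(u)}=r\,\frac{\prod_m\sin(u-u_m)}{\prod_js_j(u)},\qquad
t_j=r\,\frac{\prod_m\sin(\beta_j-u_m)}{\prod_{k\ne j}\sin\beta_{jk}}.\label{coord}
\end{equation}
Then $\partial/\partial u_m=\sum_j\zeta_j(u_m)\theta_j$, and the limit $u\to-i\infty$ gives
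$Z=r\exp i(\sum_j\beta_j-\sum_mu_m)$. Write
\begin{equation}
g=Z^{d-\cM}r^\cM\,Y(u_1,\ldots,u_{N-1}).\label{gY}
\end{equation}
We claim that $\sum_j\zeta_j(u_m)\cH_j$ acts on $Y$, in the single variable $u=u_m$, as
\begin{equation}
\mathcal S\eqdef\partial_u^2+2(W-\kappa)\partial_u+\cM(\cM+2a).\label{S}
\end{equation}
Indeed, $\zeta_j-\zeta_k=\sin\beta_{jk}/(s_js_k)$, so this operator equals
$\sum_{j\ne k}\ell_{jk}/(s_js_k)-2i\cM(\partial_u+W)$, with all coefficients on the left. Add and
subtract the diagonal terms $\ell_{jj}=\theta_j$. The terms containing $L_k$ acquire the factor
$B(u_m)=0$. For the others use
\[
\frac{e^{-i\beta_{jk}}}{s_js_k}=(\zeta_j+i)(\zeta_k-i),\qquad
\partial_u^2=\sum_{j,k}\zeta_j\zeta_k\theta_j\theta_k-\sum_j\frac{\theta_j}{s_j^2},\qquad
\sum_j\theta_j=d .
\]
The result, acting on $g$, is
\[
\partial_u^2+d^2+2(W-ia)(\partial_u+id)-2i\cM(\partial_u+W).
\]
The factor in (\ref{gY}) replaces $\partial_u$ by $\partial_u+i(\cM-d)$, and this gives
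(\ref{S}).

The $N\times N$ matrix with rows $(\zeta_j(u_m))_j$ and $(1,\ldots,1)$ is invertible. For a null
vector $(\delta_j)$, the sum $\sum_j\delta_j\zeta_j$ is a rational function of $e^{2iu}$ with at
most $N$ poles and at least $N+1$ zeros, including $0$ and $\infty$, so it vanishes. Thus
$\cH_jg=E_jg$ holds for all $j$ if and only if $Y$ satisfies, in each variable,
\begin{equation}
\mathcal Sy=\sum_jE_j\zeta_j\,y,\qquad\text{with}\quad\sum_jE_j=-2\cM\kappa.\label{sep}
\end{equation}
On each $I_m$ this equation is of the type (\ref{SL}) with $\varrho=\rho$.

\paragraph{Bethe Ansatz}
{\em For each $\bm n\in\mathbb Z_{\ge0}^{N-1}$ with $|\bm n|\le\cM$ the equations
\begin{equation}
\sum_{l'\ne l}\cot(w_l-w_{l'})+W(w_l)=\kappa,\qquad l=1,\ldots,\cM,\label{BAE}
\end{equation}
have exactly one solution, up to order, with $n_m$ roots in $I_m$ for $m<N$ and the remaining
roots in $I_N$. Let $P_{\bm n}(x)$ be obtained by expanding $\prod_lB(w_l)$ and replacing each
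power $t_j^m$ by $e^{-im\beta_j}(a_j+ix_j)_m$. Then $\phi_0P_{\bm n}$ is a joint eigenfunction of
the $\cH_j$ with
\begin{equation}
E_j=2a_j\sum_l\cot(\beta_j-w_l).\label{Ej}
\end{equation}
The $P_{\bm n}$ form a basis of $\cV_\cM$, and the $\cH_j$ commute.}

The first assertion follows by Stieltjes' argument \cite[\S6.8]{szego}. The logarithm of
$\prod_l\rho(w_l)\prod_{l<l'}\sin^2(w_l-w_{l'})$ is strictly concave on the convex set of ordered
configurations with the given occupation numbers, and it tends to $-\infty$ at the boundary. Its
critical point equations are (\ref{BAE}).

Put $y=\prod_l\sin(u-w_l)$. By (\ref{BAE}), the $\pi$-periodic function $\mathcal Sy/y$ is
regular at the $w_l$. It has at most simple poles at the $\beta_j$, with residues (\ref{Ej}), and
it tends to $\pm2i\cM\kappa$ as $u\to\pm i\infty$. Liouville's theorem gives (\ref{sep}). By
(\ref{coord}), $r^\cM\prod_my(u_m)$ is a constant multiple of $\prod_lB(w_l)$, so (\ref{mono})
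gives the stated eigenfunction.

The $E_j$ determine the solution of (\ref{sep}) analytic at $\beta_1$ up to a factor. Different
$\bm n$ therefore have different joint eigenvalues, and the $P_{\bm n}$ are independent. Their
number is $\dim\cV_\cM$. Finally, for a fixed polynomial $P$ the function
$[\cH_j,\cH_k]\phi_0P$ depends polynomially on $\cM$ and vanishes for all integers
$\cM\ge\deg P$. It vanishes identically, and by density the $\cH_j$ commute on
$C^\infty(\Delta)$.

\subsection{Complete Spectrum}\label{spectrum}

{\em Assume in addition that all $J_{jk}>0$, that is, $c_1<\cdots<c_N$. Then:
\begin{itemize}
\item[(i)] $\cH$ is essentially self-adjoint on $\mathcal D$. It is bounded below and has compact
resolvent.
\item[(ii)] $L^2(\Sigma)$ has an orthonormal basis $\{\psi_{\bm n}\}$, labelled by all
$\bm n\in\mathbb Z_{\ge0}^{N-1}$, of joint eigenfunctions of the closures of the $\cH_j$. The joint
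spectrum is simple. The label $n_m$ is the number of zeros in $I_m$ of the corresponding solution
of (\ref{sep}).
\item[(iii)] The energy $\cE_{\bm n}$ is strictly increasing in each $n_m$.
\item[(iv)] $\psi_{\bm n}\in\phi_0\cV_\cM$ if and only if $|\bm n|\le\cM$.
\end{itemize}}
In particular the groundstate is unique and algebraic, and every non-algebraic state lies
strictly above at least $\cM+1$ algebraic ones. The proof occupies the rest of this section.

\paragraph{Band Structure and Energy Estimate}
Let $\Pi_n$ be the space of polynomials of degree $n$ on $\Delta$ which are orthogonal to those of
lower degree, and let $g_n$ be the component of $g$ in $\Pi_n$. Put
$\|g\|_1^2\eqdef\sum_n(n+1)^2\|g_n\|^2$. With all phases set to zero, $\sum_{j<k}h_{jk}$ is the
Jacobi operator of the simplex, which equals $n(n+2a-1)$ on $\Pi_n$ \cite{dx}. By (\ref{form}),
for polynomials $g$, the quantity $\|g\|_1^2$ is bounded above and below by constant multiples of
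\begin{equation}
\|g\|^2+\sum_{j<k}\int_\Delta t_jt_k\,|(\partial_j-\partial_k)g|^2\mu\,dt.\label{norm}
\end{equation}
A polynomial of degree $n$ on $\Delta$ extends as $(\sum_jt_j)^{d-n}$ times a homogeneous
polynomial of degree $n$. So (\ref{dict}) shows that $\cH$ raises the degree by at most two. By
hermiticity, $\langle\Pi_m,\cH\Pi_n\rangle=0$ for $|m-n|>2$.

Euler's relation on $\Delta$ reads $\partial_jg=d\cdot g+\sum_kt_k(\partial_j-\partial_k)g$. Hence
$\|\sqrt{t_j}\,\partial_jg\|$ and $\|x_jg\|$ are $O(\|g\|_1)$, and
$\langle g,\cH g\rangle=O(\|g\|_1^2)$. For a lower bound let $h_{jk}^-$ be $h_{jk}$ with the signs
of the phases reversed. Then
\begin{gather*}
h_{jk}=\tfrac12(h_{jk}+h^-_{jk})+2\sin\beta_{jk}\,(a_jx_k-a_kx_j),\\
\tfrac12\bigl(|D_{jk}g|^2+|\bar D_{jk}g|^2\bigr)=
\cos^2\tfrac{\beta_{jk}}2\,|(\partial_j-\partial_k)g|^2+
\sin^2\tfrac{\beta_{jk}}2\,|(\partial_j+\partial_k)g|^2 .
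\end{gather*}
The terms linear in $x$ contribute $O(\|g\|\,\|g\|_1)$ to $\langle g,\cH g\rangle$. Since
$J_{jk}>0$ and $|\beta_{jk}|<\pi$, the remaining terms dominate a positive multiple of the sum in
(\ref{norm}). Therefore $\mathcal K\eqdef\cH+\text{const}$, with a large enough constant,
satisfies
\begin{equation}
C_0\|g\|_1^2\le\langle g,\mathcal Kg\rangle\le C_1\|g\|_1^2,\qquad C_0>0.\label{ell}
\end{equation}

\paragraph{Self-adjointness}
Let $f\in L^2(\Delta,\mu)$ be an eigenvector, with eigenvalue $z\in\mathbb C$, of the adjoint of
$\mathcal K$ restricted to polynomials. We apply an Agmon type weighted estimate \cite{agmon} to
its components. Take $\sigma_n=\exp(\varepsilon\min(n,2n_0-n))$ and
$\sigma f\eqdef\sum_n\sigma_nf_n$. The weights decay exponentially for large $n$, so all sums
below converge. From $\sum_n\langle f_m,\mathcal Kf_n\rangle=z\|f_m\|^2$ we get
\[
\langle\sigma f,\mathcal K\sigma f\rangle=\mathrm{Re}\,z\,\|\sigma f\|^2
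-\frac12\sum_{|m-n|\le2}(\sigma_m-\sigma_n)^2\langle f_m,\mathcal Kf_n\rangle .
\]
In the last sum $(\sigma_m-\sigma_n)^2\le4\sigma_m\sigma_n\sinh^2\varepsilon$ and
$|\langle f_m,\mathcal Kf_n\rangle|\le C_1\|f_m\|_1\|f_n\|_1$. The last term is thus at most
$10C_1\sinh^2\varepsilon\,\|\sigma f\|_1^2$ in modulus. Choose $\varepsilon>0$ with
$10C_1\sinh^2\varepsilon\le C_0/2$. Then (\ref{ell}) gives
\[
\sum_n\bigl(\tfrac12C_0(n+1)^2-|z|\bigr)\sigma_n^2\|f_n\|^2\le0 .
\]
Only finitely many terms are negative, and they are bounded uniformly in $n_0$. Letting
$n_0\to\infty$ we find $\|f_n\|=O(e^{-\varepsilon n})$.

By the Markov and Nikolskii inequalities, each $C^r(\Delta)$ norm of a polynomial of degree $n$ is
bounded by a constant times a power of $n+1$ times its $L^2(\mu)$ norm. Hence
$f\in C^\infty(\Delta)$, and $z$ is real by (\ref{form}). This proves essential self-adjointness.
By (\ref{ell}) the domain of the closure embeds continuously in $\{\|g\|_1<\infty\}$, which is
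compactly embedded in $L^2$. This proves (i), and also that all eigenfunctions lie in
$C^\infty(\Delta)$.

\paragraph{Ordering of the Levels}
Each eigenspace of $\cH$ is a finite dimensional subspace of $C^\infty(\Delta)$, preserved by the
commuting hermitian operators $\cH_j$. So there is an orthonormal basis of joint eigenfunctions.
For such a function, $Y$ solves (\ref{sep}) in each $u_m$ and is $C^1$ up to the ends of $I_m$.
Hence $Y=\prod_my_m(u_m)$, where $y_m$ is real, analytic at both ends of $I_m$ and determined by
$(E_j)$ up to a factor. The joint spectrum is therefore simple. Let $n_m$ be the number of zeros
of $y_m$ in $I_m$.

We now argue as in Klein's oscillation theorem, cf.\ \cite{volkmer}. For $m<N$ put
$\lambda_m\eqdef\sum_{j>m}E_j$ and $\gamma_m\eqdef\zeta_m-\zeta_{m+1}$. Equation (\ref{sep}) and
the energy become
\begin{gather}
(\rho y')'+\rho\,Q_{\bm\lambda}\,y=0,\qquad
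Q_{\bm\lambda}\eqdef\cM(\cM+2a)+2\cM\kappa\zeta_1+\sum_l\lambda_l\gamma_l,\label{klein}\\
\cE=-2\cM\kappa c_1+\sum_m(c_{m+1}-c_m)\lambda_m.\label{energy}
\end{gather}
On $I_m$, $m<N$, we have $\gamma_l<0$ for $l\ne m$, and
$\sum_l\gamma_l=\zeta_1-\zeta_N\ge\sin\beta_{N1}>0$. Thus for real $\delta_1,\ldots,\delta_{N-1}$
\begin{equation}
\delta_m=\max_l\delta_l\quad\Longrightarrow\quad
\sum_l\delta_l\gamma_l\ge\delta_m\sum_l\gamma_l\quad\text{on }I_m,\label{maxp}
\end{equation}
with strict inequality unless all $\delta_l$ are equal.

Take two different joint eigenfunctions, with data $(\bm\lambda,\bm n)$ and
$(\bm\lambda',\bm n')$, and suppose $n_m\le n'_m$ for all $m$. We claim that
$\lambda_m<\lambda_m'$ for all $m$. Otherwise the non-zero vector
$\bm\delta=\bm\lambda-\bm\lambda'$ has a largest entry $\delta_m\ge0$, and (\ref{maxp}) gives
$Q_{\bm\lambda}>Q_{\bm\lambda'}$ on $I_m$. Apply Sturm's comparison argument on each of the
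$n'_m+1$ nodal intervals of the solution for $\bm\lambda'$. There are no boundary terms at the ends
of $I_m$, because $\rho$ vanishes there. We get $n_m\ge n_m'+1$, a contradiction. The claim shows
that no label occurs twice, and with (\ref{energy}) it proves (iii).

\paragraph{Existence for Every Label}
Given $\bm n$, let $\tau^{(m)}(\bm\lambda)$ be the eigenvalue $\tau_{n_m}$ of (\ref{SL}) on $I_m$,
with $\varrho=\rho$, $Q=Q_{\bm\lambda}$ and $Q_1=1$. Consider the cube
$|\lambda_l|\le\lambda_*$. By (\ref{maxp}) and min-max,
\[
\pm\bigl(\tau^{(m)}(\bm\lambda)-\tau^{(m)}(\bm0)\bigr)\le-\lambda_*\sin\beta_{N1}
\qquad\text{on the face }\lambda_m=\pm\lambda_* .
\]
For large $\lambda_*$ the Poincar\'e-Miranda theorem gives a point where all $\tau^{(m)}$ vanish.
At this point (\ref{klein}) has on each $I_m$ a solution with $n_m$ zeros, analytic at both ends.
After rescaling, these solutions join to one solution $y$ analytic on $[\beta_1,\beta_N]$.

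The product $Y=\prod_my(u_m)$ is a symmetric holomorphic function of the $\tan u_m$, and so it is
holomorphic in their elementary symmetric functions. By (\ref{coord}) the latter are ratios of
linear forms in $t$, with the denominator $\sum_jt_j\prod_{k\ne j}\cos\beta_k>0$. Since $r=|Z|$,
the function (\ref{gY}) is in $C^\infty(\Delta)$, and it is a joint eigenfunction with label
$\bm n$. This completes (ii).

The basis $\phi_0P_{\bm n}$ of $\phi_0\cV_\cM$ from \S\ref{bethe} carries exactly the labels
$|\bm n|\le\cM$, which proves (iv).

\section{One Degree of Freedom}

Consider (\ref{Hone}) with $0<|\beta|<\pi$. Its pseudo groundstate wavefunction decays
exponentially precisely when $|\beta|<\pi$, and $\beta=0$ is the exactly solvable continuous Hahn
case. By a reflection and a real translation of $x$, which changes the energy by a constant, we
may assume
\[
0<\beta<\pi,\qquad b_1=a_1-\tfrac i2\kappa,\qquad b_2=a_2+\tfrac i2\kappa .
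\]
This is the case $N=2$ of (\ref{H}) with
\[
x_1=\tfrac\kappa2-x,\quad x_2=\tfrac\kappa2+x,\quad \beta_2=-\beta_1=\tfrac\beta2,\quad
c_2=-c_1=\tfrac12\sin\beta,\quad V=V_{21}.
\]
By \S\ref{spectrum}, {\em the spectrum of (\ref{Hone}) consists of simple eigenvalues
$\cE_0<\cE_1<\cdots$, and the algebraic ones are exactly $\cE_0,\ldots,\cE_\cM$.} We take the
eigenfunctions $\psi_n$ real and put $\nu\eqdef\cM+a$.

\subsection{Ordinary Quantum Mechanical Counterpart}

Let sn and cn be the Jacobi functions of modulus $\sin\frac\beta2$, with quarter period $K$. For
$-K<q<K$ define $u\in I_1$ and $\Lambda$ by
\[
\sin u=\sin\tfrac\beta2\;\mathrm{sn}\,q,\qquad
\Lambda\eqdef\sin^2\tfrac\beta2-\sin^2u=\sin^2\tfrac\beta2\;\mathrm{cn}^2q=(du/dq)^2 .
\]
{\em The Hamiltonian (\ref{Hone}) is unitarily equivalent to $-d^2/dq^2+U(q)$ on $(-K,K)$, where
\begin{align}
U(q)={}&\Lambda\Bigl(\sum_{j=1}^2\frac{(a_j-\frac14)(a_j-\frac34)}{\sin^2(u-\beta_j)}
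+\kappa^2-\nu^2+\frac14\Bigr)+\kappa\nu\sin2u\nonumber\\
&+\bigl(\tfrac18-2a_1a_2\bigr)\cos\beta+\kappa(a_2-a_1)\sin\beta.\label{pot}
\end{align}
The boundary conditions select the Frobenius solutions with the exponents $2a_1-\frac12$ at $-K$
and $2a_2-\frac12$ at $K$.}

To see this, use
\[
\zeta_1-\zeta_2=\frac{\sin\beta}\Lambda,\qquad \zeta_1+\zeta_2=\frac{\Lambda'}\Lambda,\qquad
\zeta_1\zeta_2=-1-\frac{\cos\beta}\Lambda,
\]
where a prime means $d/du$. By (\ref{Hj}) and (\ref{S}), $\cH$ acts on $Y$ as
$-\Lambda\mathcal S-\cM\kappa\Lambda'$. Put $\chi\eqdef\rho^{1/2}\Lambda^{-1/4}Y$. By
(\ref{coord}) and (\ref{gY}), the measure $|g|^2\mu\,dt$ is a constant multiple of
$|Y|^2\rho\,du/\Lambda=|\chi|^2dq$, so $g\mapsto\chi$ is unitary up to a constant. This is a
Liouville transformation, and it gives
\[
U=\Lambda\bigl(W'+(W-\kappa)^2-\cM(\cM+2a)\bigr)-\cM\kappa\Lambda'
-\Lambda^{3/4}(\Lambda^{1/4})''.
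\]
Now
\[
W'+W^2=\sum_j\frac{a_j(a_j-1)}{s_j^2}-a^2-\frac{2a_1a_2\cos\beta}{\Lambda},
\]
and $(\Lambda^{1/4})''/\Lambda^{1/4}$ is the same expression with $a_1=a_2=\frac14$. Substitution
yields (\ref{pot}). Analyticity of $Y$ at $\beta_1$ and $\beta_2$ gives the boundary conditions.

This Schr\"odinger equation is the elliptic form of Heun's equation. For $a_1=a_2=\frac14$ and
$\kappa=0$ the potential is the Lam\'e potential $-\cM(\cM+1)\sin^2\frac\beta2\,\mathrm{cn}^2q$,
with Neumann conditions. As a check take $\cM=1$. The Lam\'e functions $\mathrm{dn}\,q$ and
$\mathrm{sn}\,q$ have the energies $\frac12(\cos\beta\mp1)$. These are also the eigenvalues of
$\tH$ on $\cV_1$, where $\tH1=-2x\sin\beta$ and $\tH x=x\cos\beta-\frac18\sin\beta$.

\subsection{Oscillation Theorem}

The equivalence just found involves an integral transformation, so it does not count the zeros in
the original coordinate $x$. The count is as follows.

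{\em The eigenfunction $\psi_n$ of (\ref{Hone}) has exactly $\max(n,\cM)$ real zeros, and they are
all simple. For $\cM<m\le n$, every non-zero real linear combination of $\psi_m,\ldots,\psi_n$ has
at least $m$ sign changes and at most $n$ real zeros, counted with multiplicity. For $n>\cM$ the
zeros of $\psi_n$ and $\psi_{n+1}$ interlace.}

\paragraph{Algebraic States}
Let $\psi_n=\phi_0P$ with $n\le\cM$. By (\ref{lead}) the real polynomial $P$ has degree exactly
$\cM$. Put $F(x)\eqdef V(x)P(x-i)$ and $F^*(x)\eqdef\overline{F(\bar x)}=V^*(x)P(x+i)$. The
eigenvalue equation shows that $P$ divides $F+F^*$.

We use an argument of P\'olya \cite{polya}. Suppose $P$ has a non-real zero, and let $x_0$ be a
zero with the largest imaginary part, which is then positive. We have
$|P(x_0-i)|\le|P(x_0+i)|\ne0$. Also $|V(x_0)|<|V^*(x_0)|$, since the zeros of $V$ are in the upper
half plane. Hence $F(x_0)+F^*(x_0)\ne0$, a contradiction. So the zeros of $P$ are real, and those
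of $F$ are in the open upper half plane. On the real line $F=|F|e^{i\varphi}$ with $\varphi'>0$.
The real zeros of $F+F^*=2|F|\cos\varphi$ are therefore simple, and so are the $\cM$ zeros of $P$.
In particular the Bethe roots of \cite[\S2]{syz} are real and distinct for every algebraic state.

\paragraph{Laplace Representation of the Other States}
For real $v$, direct substitution gives $\tH e^{vx}=\mathcal Le^{vx}$, where $\mathcal L$ acts on
$v$:
\begin{align}
\mathcal L&\eqdef-R\,\partial_v^2+2\bigl(a\sin(\beta+v)-\nu\sin\beta\bigr)\partial_v+R_0
=-\omega^{-1}\partial_v\circ R\,\omega\,\partial_v+R_0,\label{L}\\
R&\eqdef2\cos(\beta+v)-2\cos\beta,\qquad
R_0\eqdef V(0)(e^{-iv}-1)+V^*(0)(e^{iv}-1),\nonumber\\
\omega&\eqdef\bigl(\sin\tfrac{-v}2\bigr)^{-\cM-1}
\bigl(\sin(\beta+\tfrac v2)\bigr)^{\cM+2a-1}.\nonumber
\end{align}
The second form of $\mathcal L$ refers to the interval $-2\beta<v<0$, on which $R>0$. The
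exponents of $\mathcal Lf=\tau f$ are $0,\ \cM+1$ at $v=0$, and $0,\ 1-\cM-2a$ at $v=-2\beta$.
Consider the problem
\begin{equation}
\mathcal Lf=\tau f,\qquad f\text{ analytic on }[-2\beta,0],\qquad
f(v)=O(v^{\cM+1})\quad(v\to0).\label{partner}
\end{equation}
For the function $f/\sin^{\cM+1}(-v/2)$ it has the form (\ref{SL}) with $Q_1=1/R$, and $\varrho$
vanishes at the ends to the orders $\cM+2$ and $\cM+2a$. So it has simple eigenvalues
$\tau_0<\tau_1<\cdots$. The real eigenfunctions $f_l$ are orthogonal with the weight $\omega$, and
$f_l$ has $l$ zeros in the open interval. Put
\[
G_l(x)\eqdef\int_{-2\beta}^0e^{vx}f_l(v)\,\omega(v)\,dv .
\]
We claim that, for every $l\ge0$,
\begin{equation}
\psi_{\cM+1+l}=\text{const}\cdot\phi_0\bigl(G_l+\text{a polynomial in }\cV_\cM\bigr).\label{rep}
\end{equation}

Up to powers of $|x|$, $\phi_0$ behaves as $e^{\beta x-\pi|x|}$. Hence $\phi_0G_l\in L^2$, and
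\[
\Psi_n(v)\eqdef\int_{-\infty}^\infty e^{vx}\phi_0(x)\psi_n(x)\,dx
\]
is a non-zero analytic function in the strip $|\mathrm{Re}\,v+\beta|<\pi$, which contains
$[-2\beta,0]$. The $m$-th derivative of $\mathcal L\Psi_n$ at $v=0$ is
$\int\psi_n\,\cH(\phi_0x^m)\,dx=\cE_n\Psi_n^{(m)}(0)$. Thus $\mathcal L\Psi_n=\cE_n\Psi_n$.

For $n>\cM$ the state $\psi_n$ is orthogonal to $\phi_0\cV_\cM$, which means
$\Psi_n=O(v^{\cM+1})$. So $\Psi_n$ solves (\ref{partner}) and is proportional to some $f_{l(n)}$,
with $l(n)$ strictly increasing in $n$. By Fubini's theorem,
\[
\int\phi_0G_l\,\psi_n\,dx=\int_{-2\beta}^0f_l\Psi_n\,\omega\,dv=0
\qquad\text{if }n>\cM\text{ and }l(n)\ne l .
\]
On the other hand $G_l\notin\cV_\cM$, because $G_l^{(\cM+1)}$ is the Laplace transform of a
non-zero function. By completeness of the $\psi_n$, every $l$ must occur as some $l(n)$. Hence
$l(n)=n-\cM-1$, and the expansion of $\phi_0G_l$ in the $\psi_n$ is (\ref{rep}).

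\paragraph{Upper Bound}
A non-zero real combination $f$ of $f_0,\ldots,f_l$ has at most $l$ distinct zeros in
$(-2\beta,0)$. This is Sturm's theorem on linear combinations, see \cite{bh}. We recall the
argument, since our ends are singular. The ratios $f_i/f_0$ are analytic on the closed interval
and non-zero at its ends. They are eigenfunctions, with eigenvalues $\tau_i-\tau_0$, of
\[
\mathcal Jh\eqdef-(\omega f_0^2)^{-1}(R\,\omega f_0^2\,h')' .
\]
As $R\,\omega f_0^2$ vanishes at both ends, two applications of Rolle's theorem show that
$\mathcal Jh$ has at least as many zeros as $h$. We may assume that $l\ge1$ and that $f_l$ occurs
in $f$. Then $(\tau_l-\tau_0)^{-m}\mathcal J^m(f/f_0)$ converges in $C^1$, as $m\to\infty$, to a
non-zero multiple of $f_l/f_0$. The limit has exactly $l$ zeros, all simple, and the assertion
follows.

Next we use Laguerre's extension of Descartes' rule \cite[Part V]{ps}. The number of real zeros,
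with multiplicity, of $\int e^{vx}h(v)\,dv$ is at most the number of sign changes of $h\not\equiv0$.

Let $n\ge\cM$, and let $\phi_0\Phi$ be a non-zero real combination of $\psi_0,\ldots,\psi_n$. If
$\Phi\in\cV_\cM$, it has at most $\cM$ zeros. Otherwise (\ref{rep}) gives
\[
\Phi^{(\cM+1)}(x)=\int_{-2\beta}^0e^{vx}\,v^{\cM+1}f(v)\,\omega(v)\,dv,
\]
with $f$ a non-zero combination of $f_0,\ldots,f_{n-\cM-1}$. This derivative has at most
$n-\cM-1$ real zeros. By Rolle's theorem, in both cases,
\begin{equation}
\Phi\text{ has at most $n$ real zeros, counted with multiplicity.}\label{cheb}
\end{equation}

\paragraph{Lower Bound}
This is the classical orthogonality argument for Chebyshev systems. Let $\psi\ne0$ be a real
combination of $\psi_m,\ldots,\psi_n$ with $m>\cM$. Suppose it changes sign only at
$\xi_1,\ldots,\xi_s$, with $s<m$. If $s\le\cM$, put $\hat\psi=\phi_0\prod_i(x-\xi_i)$. If $s>\cM$,
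let $\hat\psi$ be a non-zero real combination of $\psi_0,\ldots,\psi_s$ which vanishes at all
$\xi_i$. By (\ref{cheb}) these zeros are simple and there are no others. In both cases
$\psi\hat\psi$ has constant sign, although $\psi$ is orthogonal to $\hat\psi$. So $\psi$ has at
least $m$ sign changes.

Taking $m=n$, we see that $\psi_n$ has exactly $n$ real zeros for $n>\cM$, all simple. A non-zero
real combination of $\psi_n$ and $\psi_{n+1}$ has at least $n$ sign changes and at most $n+1$
zeros, so it has no multiple zero. The Wronskian of $\psi_n$ and $\psi_{n+1}$ therefore never
vanishes, and their zeros interlace. The oscillation theorem is proved.

\section{Comments on the Scope of the Results}

The failure of the oscillation theorem noted in \cite{newqes} is confined to the algebraic sector.
All its states have $\cM$ zeros in $x$. What distinguishes them is the number of roots $w_l$ of
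(\ref{BAE}) in $I_1$, which is the number of nodes in the coordinate $q$. From the level $n=\cM$
upwards the counts in $x$ and in $q$ agree.

The criterion (\ref{cond}) concerns the Hamiltonians (\ref{H}) and the subspaces $\cV_\cM$. It
allows equal phases, and the coupling between two sites with the same phase is then arbitrary. The
proof of self-adjointness and of discreteness of the spectrum applies to these systems as well,
provided all $J_{jk}>0$. The classification of the states uses distinct phases.

For $N>2$ the algebraic states form the lowest corner $|\bm n|\le\cM$ of the lattice of quantum
numbers. We do not claim that every algebraic energy lies below every non-algebraic one, as it
does for $N=2$. The non-algebraic energies are characterised by the ordinary differential equation
(\ref{sep}) and are not given in closed form. The nodal sets in $x$ for $N>2$ remain to be
described.

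\end{document}
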